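\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\bu}{\bullet}

\title{A Short Proof that Permutation Patterns\\ with Three Added 1s Are Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geneson and Pettie recently showed that a permutation pattern keeps its linear extremal function when one inserts a row with a 1 beyond each side of the pattern, together with a third 1 directly above the left one. This theorem settled the last three cases in their determination of the linear patterns of weight 5.

\medskip
We give a short proof of the full theorem. It consists of one lemma: if a matrix avoids such a pattern, then sorting its rows by their last 1s yields a matrix that avoids an explicit permutation pattern with repeated rows. The Stanley--Wilf theorem is no longer needed.
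\end{abstract}

\section{Introduction}\label{sec:intro}

A 0--1 matrix $A$ \emph{contains} a pattern $P$, written $P\prec A$, if $P$ can be obtained from $A$ by deleting rows and columns and changing 1s to 0s. Otherwise $A$ is \emph{$P$-free}. The \emph{weight} $|A|$ counts the 1s of $A$, and
\[
\ex(n,m,P)=\max\{|A| : A\in\{0,1\}^{n\times m}\text{ is $P$-free}\},
\qquad \ex(n,P)=\ex(n,n,P).
\]
We call $P$ \emph{linear} if $\ex(n,P)=O(n)$. Rows are numbered from the top, and in diagrams a bullet is a 1 and a blank is a 0.

\subsection{Linear Patterns}

The problem of deciding which patterns are linear goes back to F\"uredi and Hajnal~\cite{FH92}. Marcus and Tardos~\cite{MT04} proved that permutation patterns are linear, and by a reduction of Klazar~\cite{Kla00} this gave the Stanley--Wilf theorem on the number of pattern-avoiding permutations. Geneson~\cite{Gen09} showed that a permutation pattern stays linear when its columns are repeated, as Keszegh~\cite{Kes09} had conjectured.

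The first main theorem of Geneson and Pettie~\cite{GP26} provides a new linear family.

\begin{theorem}[{Geneson and Pettie~\cite[Theorem 1.4]{GP26}}]\label{thm:main}
Let $P$ be a $k\times k$ permutation pattern and let $0\le w\le k$. Write $P_{\mathrm{top}}$ for the first $w$ rows of $P$ and $P_{\mathrm{bot}}$ for the other $k-w$ rows. Then the $(k+2)\times(k+2)$ pattern
\[
P'=\left(\begin{array}{c|c|c}
 & P_{\mathrm{top}} & \\ \hline
\bu & & \\
\bu & & \bu\\ \hline
 & P_{\mathrm{bot}} &
\end{array}\right)
\]
satisfies $\ex(n,P')=O(n)$.
\end{theorem}

Each of the following patterns is contained in some $P'$. They are the three cases for which the classification of linear weight-5 patterns in~\cite{GP26} needs Theorem~\ref{thm:main}.
\[
\begin{pmatrix} &&&\bu&\\ &\bu&&&\\ &&\bu&&\\ \bu&&&&\bu\end{pmatrix},\qquad
\begin{pmatrix} &&\bu&\\ &\bu&&\\ \bu&&&\\ \bu&&&\bu\end{pmatrix},\qquad
\begin{pmatrix} &\bu&&\\ &&\bu&\\ \bu&&&\\ \bu&&&\bu\end{pmatrix}.
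\]

The proof in~\cite{GP26}, the only earlier one we know of, has three stages. First, rows that end in the same column are merged, and Geneson's theorem bounds the weight lost. Second, a counting argument based on the Stanley--Wilf theorem shows that some permutation forces all but one of the 1s of $P'$, however its rows are shuffled. Third, Geneson's theorem finds a blow-up of this permutation in the merged matrix, and a lemma on strings extracts pairs of rows that supply the missing 1.

\subsection{New Proof}

We prove Theorem~\ref{thm:main} by rearranging the rows of the host matrix, which costs no weight. Sort the rows of a $P'$-free matrix by their last 1s, keeping tied rows in their original order. We show that the sorted matrix avoids a grid-shaped permutation pattern with repeated rows.

The argument is a single count. Given such a grid, put its rows back in their original order and cut them into equal batches. Each batch visits many cells of the grid twice, so it does so in many grid columns or in many grid rows. In the first case the 1s of the grid contain $P$. In the second case the \emph{last} 1s of the same rows contain $P$. In both cases a cell visited twice supplies all three added 1s.

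This count replaces the Stanley--Wilf argument and the lemma on strings, and the merging stage disappears. The only outside result we use is the linearity of permutation patterns with repeated rows, which~\cite{GP26} also uses.

\paragraph{Sources.}
Three ideas come from~\cite{GP26}: arranging rows according to their last 1s, using a corner 1 to separate those last 1s from the rest of an occurrence, and looking for $P$ on either side of that separation. Grid permutations are standard; see Guillemot and Marx~\cite{GM14}. Our count is close in spirit to the theorem of Fishburn and Graham~\cite{FG93} that every ordering of a large grid is lexicographic on a subgrid, though we do not use that theorem.

\subsection{Organization}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} checks that the constants of~\cite{GP26} are retained.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

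For a pattern $\Pi$, let $\Pi^{(q)}$ be the result of replacing each row by $q$ consecutive copies of itself. The following theorem is due to Marcus and Tardos for $q=1$ and to Geneson in general. Geneson repeats columns, which is equivalent by transposition.

\begin{theorem}[\cite{MT04,Gen09}]\label{thm:tuple}
For every permutation pattern $\Pi$ and every $q\ge1$ there is a constant $C$ such that $\ex(n,\Pi^{(q)})\le Cn$ for all $n$.
\end{theorem}

\paragraph{The Patterns.}
Delete row $w+1$ of $P'$. Deleting the last column as well leaves a permutation pattern $L$, and deleting the first column instead leaves a permutation pattern $R$. Let $R^+$ be the permutation pattern of order $2k+1$ whose odd columns and last $k+1$ rows form $R$, and which has a 1 at $(h,2h)$ for each $h\in[k]$. Here is an example with $k=2$ and $w=1$.
\[
P'=\begin{pmatrix} &&\bu&\\ \bu&&&\\ \bu&&&\bu\\ &\bu&&\end{pmatrix},\qquad
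L=\begin{pmatrix} &&\bu\\ \bu&&\\ &\bu&\end{pmatrix},\qquad
R^+=\left(\begin{array}{ccccc} &\bu&&&\\ &&&\bu&\\ \hline &&\bu&&\\ &&&&\bu\\ \bu&&&&\end{array}\right).
\]
By Theorem~\ref{thm:tuple} there is a $c$ such that $\ex(n,L)\le cn$ and $\ex(n,R^+)\le cn$ for all $n$. Fix an integer $t>2c^2$.

The \emph{grid} $G$ is the permutation pattern of order $t^2+1$ that has a 1 in its top right corner and, for each \emph{cell} $(a,b)\in[t]^2$, a 1 in column $(a-1)t+b$ and row $1+(b-1)t+a$. Thus the cells are ordered from left to right primarily by $a$, and from top to bottom primarily by $b$. For $t=2$ it looks as follows.
\[
G=\left(\begin{array}{cc|cc|c} &&&&\bu\\ \hline \bu&&&&\\ &&\bu&&\\ \hline &\bu&&&\\ &&&\bu&\end{array}\right).
\]

We name the rows of a matrix $A$ by their positions in $A$, even after rearranging them. Let $\last(r)$ be the column of the last 1 in row $r$, or $0$ if the row is zero.

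\begin{lemma}\label{lem:sort}
Let $S$ be obtained from $A$ by sorting the rows in increasing order of $\last(r)$, breaking ties in increasing order of $r$. If $G^{(2t)}\prec S$ then $P'\prec A$.
\end{lemma}

\begin{proof}
Fix an occurrence of $G^{(2t)}$ in $S$. It assigns to each cell $(a,b)$ a column $j_{a,b}$ and a set $U_{a,b}$ of $2t$ rows that have a 1 in that column. These sets are disjoint; let $U$ be their union. We have:
\begin{enumerate}
\item[(i)] If $a<a'$ then $j_{a,b}<j_{a',b'}$.
\item[(ii)] If $b<b'$ then every row of $U_{a,b}$ precedes every row of $U_{a',b'}$ in $S$.
\item[(iii)] $j_{a,b}<\last(r)$ for every cell $(a,b)$ and every $r\in U$.
\end{enumerate}
For (iii), the corner of $G$ gives a row $u$ that precedes all of $U$ in $S$ and has a 1 to the right of every $j_{a,b}$. Hence $j_{a,b}<\last(u)\le\last(r)$.

List the $2t^3$ rows of $U$ in their order \emph{in $A$}, and cut the list into $t$ consecutive \emph{batches} of $2t^2$ rows. A cell $(a,b)$ is \emph{active} in batch $i$ if that batch has at least two rows of $U_{a,b}$. An active cell contributes at most $2t$ rows to the batch and any other cell at most one. So if $d$ cells are active then $2t^2\le 2td+t^2$, that is, $d\ge t/2$.

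Define $t\times t$ 0--1 matrices $X$ and $Y$ by
\begin{align*}
X(i,a)=1 &\iff (a,b)\text{ is active in batch $i$ for some }b,\\
Y(i,b)=1 &\iff (a,b)\text{ is active in batch $i$ for some }a.
\end{align*}
If row $i$ has weight $x$ in $X$ and weight $y$ in $Y$, then at most $xy$ cells are active in batch $i$. Therefore
\[
x+y\ \ge\ 2\sqrt{xy}\ \ge\ \sqrt{2t}\ >\ 2c.
\]
Summing over $i$ gives $|X|+|Y|>2ct$, so $L\prec X$ or $R^+\prec Y$.

Fix such an occurrence. For each of its 1s, choose an active cell $(a,b)$ that accounts for it, and two rows $r'<r$ of $U_{a,b}$ in the corresponding batch. Call $r$ the \emph{representative} and $r'$ its \emph{partner}. Both have a 1 in column $j_{a,b}$. Different 1s use different batches, so the chosen pairs of rows do not interleave in $A$, and they appear in the same vertical order as the 1s they represent.

\paragraph{Case: $L\prec X$.}
By (i), the entries $(r,j_{a,b})$ of the $k+1$ representatives form $L$ in $A$. Let $(r,j)$ be the leftmost of these entries. Add the 1s at $(r',j)$ and $(r,\last(r))$. The latter lies to the right of all the others by (iii), so we obtain $P'$.

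\paragraph{Case: $R^+\prec Y$.}
Let $r_1,\ldots,r_{2k+1}$ be the representatives, numbered by the columns of $R^+$. By (ii) they appear in this order in $S$. For $h\in[k]$, row $r_{2h}$ follows $r_{2h-1}$ in $S$, but by the definition of $R^+$ it lies above $r_{2h-1}$ in $A$. Since the sort keeps tied rows in order, these two rows are not tied. Thus
\[
\last(r_{2h-1})<\last(r_{2h})\le\last(r_{2h+1}),
\]
and the last 1s of rows $r_1,r_3,\ldots,r_{2k+1}$ form $R$ in $A$. Add the two 1s that $r_{2k+1}$ and its partner have in their column $j_{a,b}$. They lie to the left of all the others by (iii), so again we obtain $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sorting preserves dimensions and weight. By Lemma~\ref{lem:sort} and Theorem~\ref{thm:tuple},
\[
\ex(n,P')\le\ex(n,G^{(2t)})=O(n).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof gives the same dependence on $k$ as~\cite{GP26}. For a permutation pattern $\Pi$ of order $N$, the bounds of Fox~\cite{Fox13} and Geneson and Tian~\cite{GT17} give $\ex(n,\Pi^{(q)})\le q\,2^{O(N)}n$. We may therefore take $c$ and $t$ to be $2^{O(k)}$, and then
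\[
\ex(n,P')\le 2^{2^{O(k)}}n.
\]

\begin{remark}
The proof in~\cite{GP26} also yields $\ex(n,m,P')\le 2^{O(k)}n+2^{2^{O(k)}}m$. This follows from Lemma~\ref{lem:sort} if we add their merging step. Let $A$ be a $P'$-free $n\times m$ matrix. For each $z\in[m]$, let $A_z$ consist of the $n_z$ rows with $\last(r)=z$, and let $m_z$ be its number of nonzero columns. Let $M$ be the $m\times m$ matrix whose row $z$ is the entrywise OR of the rows of $A_z$.

Each row of $G^{(2t)}$ has a single 1, so an occurrence in $M$ would lift to one in $S$. Hence $\sum_z m_z=|M|\le 2^{2^{O(k)}}m$. With column $z$ removed, $A_z$ is $L^{(2)}$-free, because that column would extend an occurrence to $P'$. So $|A_z|\le 2^{O(k)}(n_z+m_z)$, and summing over $z$ gives the bound.
\end{remark}

The argument depends on $P$ having one 1 per row, since in the second case each representative contributes only its last 1 to the copy of $P$. It does not treat a pattern $P$ with repeated columns.

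\begin{thebibliography}{Gen09}

\bibitem[FG93]{FG93}
P.~C. Fishburn and R.~L. Graham.
Lexicographic Ramsey numbers.
\emph{J. Combin. Theory Ser. A}, 62:280--298, 1993.

\bibitem[FH92]{FH92}
Z.~F\"uredi and P.~Hajnal.
Davenport--Schinzel theory of matrices.
\emph{Discrete Math.}, 103(3):233--251, 1992.

\bibitem[Fox13]{Fox13}
J.~Fox.
Stanley--Wilf limits are typically exponential.
arXiv:1310.8378, 2013.

\bibitem[Gen09]{Gen09}
J.~T. Geneson.
Extremal functions of forbidden double permutation matrices.
\emph{J. Combin. Theory Ser. A}, 116(7):1235--1244, 2009.

\bibitem[GM14]{GM14}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{Proc. 25th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 82--101, 2014.

\bibitem[GP26]{GP26}
J.~Geneson and S.~Pettie.
Classification of forbidden 0--1 patterns by their extremal function.
arXiv:2611.23333, 2026.

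\bibitem[GT17]{GT17}
J.~T. Geneson and P.~M. Tian.
Extremal functions of forbidden multidimensional matrices.
\emph{Discrete Math.}, 340(12):2769--2781, 2017.

\bibitem[Kes09]{Kes09}
B.~Keszegh.
On linear forbidden submatrices.
\emph{J. Combin. Theory Ser. A}, 116(1):232--241, 2009.

\bibitem[Kla00]{Kla00}
M.~Klazar.
The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture.
In \emph{Formal Power Series and Algebraic Combinatorics (Moscow, 2000)}, pages 250--255. Springer, 2000.

\bibitem[MT04]{MT04}
A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A}, 107(1):153--160, 2004.

\end{thebibliography}

\end{document}
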